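\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ngl}{\mathfrak{n}}
\newcommand{\KSD}{D_{\mathrm{IMQ}}}
\newcommand{\ST}{\textup{\texttt{Stein Thinning}}}

\title{Greedy Thinning of MCMC Output is Near-Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\ST{} selects $m$ states from the output of Markov chain Monte Carlo by greedy minimisation of a kernel Stein discrepancy. The known error bounds for it are of order $m^{-1/2}$, which is no better than independent sampling. We prove that the same algorithm, run with a Gaussian kernel whose length-scale is a suitable negative power of $\log m$, has error $(\log m)^{O(1)}/m$. The bound holds in every dimension, for dissipative targets on $\R^d$ with an analytic score. It applies to posterior moments, to other analytic integrands, and to the standard inverse multi-quadric Stein discrepancy. A chain of length $m(\log m)^{O(1)}$ is sufficient, and the chain may be biased. No set of $m$ equally weighted points can improve the exponent. The proof rests on a localised last-iterate inequality, which bounds the greedy witness function uniformly, far into the tails of the target.

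\vspace{5pt}
\noindent Keywords: Bayesian computation, greedy optimisation, kernel herding, Markov chain Monte Carlo, Stein's method
\end{abstract}

\section{Introduction}

The output of Markov chain Monte Carlo (MCMC) is often passed to a second computation that is too expensive to perform at every state. Given a target $P$ on $\R^d$ and a sample path $(X_i)_{i=1}^n$, one then seeks indices $\pi(1),\dots,\pi(m)$ for which
\begin{equation}\label{eq:Pm}
P_m := \frac1m\sum_{j=1}^m \delta(X_{\pi(j)})
\end{equation}
is close to $P$. \citet{Riabiz} proposed to choose the indices one at a time, each so as to minimise a kernel Stein discrepancy (KSD). Their method, \ST, is deterministic, needs only gradients of the log-target, and corrects for bias in the chain. Its analysis left two basic questions open.

\vspace{5pt}\noindent
\textbf{Accuracy per State:}
The available guarantees give an error of order $m^{-1/2}$, up to logarithms. Independent samples achieve the same, so the theory does not show that greedy selection compresses any better than chance. The same gap has accompanied greedy methods with equal weights since the introduction of kernel herding \citep{CWS}.

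\vspace{5pt}\noindent
\textbf{Length of the Chain:}
The guarantees also contain a term of order $n^{-1/2}$. If that term were necessary, an error of $1/m$ would require $m^2$ iterations of MCMC.

\vspace{5pt}
In this paper we answer both questions for smooth dissipative targets. We leave the algorithm unchanged and specify only its kernel, a Gaussian whose length-scale shrinks slowly with $m$. For an analytic score we prove that the error is $\tilde O(1/m)$, where $\tilde O$ hides a power of the logarithm, and that $n=\tilde O(m)$ iterations are enough. The error can therefore be made $\tilde O(1/n)$ in the length of the chain. We also prove that every approximation of the form \eqref{eq:Pm} has error at least $m^{-1-o(1)}$.

\subsection{Related Work}

\citet{CWS} obtained the rate $1/m$ for kernel herding under an interior point condition. \citet{Bach} showed that this condition fails for infinite-dimensional Mercer kernels, and connected herding to conditional gradient and subgradient methods. Later bounds for greedy selection with equal weights and kernels of infinite rank are of order $m^{-1/2}$, up to logarithms \citep{Chen18,Chen19,Teymur,Riabiz,Pronzato}. Faster rates are known when signed weights are optimised \citep{Oates,Santin}, but the output then need not be a probability distribution.

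Randomised balancing does improve on $m^{-1/2}$ with equal weights. Kernel thinning \citep{DM} compresses an accurate sample of size $m^2$ to $m$ points with error $\tilde O(1/m)$. The closest work to ours is that of \citet{Li}, who point out the weakness of the guarantee for \ST{} and respond by following a debiasing step with kernel thinning. They obtain error $\tilde O(1/m)$ from $n=m^2$ biased states, in time $\tilde O(m^4)$, or $\tilde O(m^3)$ using low-rank approximation. Their results cover more kernels and rougher targets than ours. For smooth targets we show that the greedy step alone reaches this accuracy, from $\tilde O(m)$ states and in time $\tilde O(m^2)$.

Our proof borrows three ideas. Selecting with one kernel, and bounding a witness function in supremum norm to control a smoother discrepancy, is the strategy of \citet{DM}. Logarithmic bounds for the last iterate of a subgradient method are due to \citet{SZ}, and we use the increasing weights of \citet{ZG}. The weighted estimate in Lemma~\ref{lem:elliptic} is in the style of \citet{Agmon}. The main new ingredient is Lemma~\ref{lem:local}, in which the weights of the last-iterate argument depend on position.

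\subsection{Outline of the Paper}

Section~\ref{sec:methods} recalls KSD and the greedy algorithm, and specifies the kernel. Section~\ref{sec:theory} states the results, and Section~\ref{sec:conc} discusses their limits. All proofs are in Appendix~\ref{sec:proofs}.

\section{Methods}\label{sec:methods}

We first fix the notation and the class of targets.

\vspace{5pt}\noindent
\textbf{Notation:}
We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $B(x,R)$ for a Euclidean ball, and $\varphi_\tau$ for the density of $\mathcal N(0,\tau I)$. The reproducing kernel Hilbert space of $k$ is $\cH(k)$. For $f$ holomorphic on the strip $S(\omega):=\{z\in\mathbb C^d:|\mathrm{Im}\,z|_\infty<\omega\}$ and $q\ge0$, put
\[
\|f\|_{\omega,q}:=\sup_{z\in S(\omega)}\frac{|f(z)|}{(1+|z|)^{q}} .
\]
This is finite for every polynomial of degree at most $q$.

\vspace{5pt}\noindent
\textbf{Target:}
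Throughout, $P$ has a positive density $p$ whose score $s:=\nabla\log p$ is Lipschitz and satisfies
\begin{equation}\label{eq:diss}
\langle s(x),x\rangle\le C_0-c_0|x|^2
\end{equation}
for some $c_0,C_0>0$. Condition \eqref{eq:diss} follows from the distant dissipativity used by \citet{Riabiz}.

\subsection{Kernel Stein Discrepancy}

The Langevin Stein operator is $\cA g:=\nabla\cdot g+\langle s,g\rangle$. Integration by parts gives $\int\cA g\dd P=0$ when $g$ and its first derivatives are bounded. A smooth base kernel $k$ induces the Stein kernel
\[
k_P(x,y):=\sum_{i=1}^d\big(\partial_{x_i}+s_i(x)\big)\big(\partial_{y_i}+s_i(y)\big)k(x,y).
\]
For any points $y_1,\dots,y_t$ we have \citep[Proposition 2]{GM}
\begin{equation}\label{eq:ksd}
\sup_{\|g\|_{\cH(k)^d}\le1}\Big|\sum_{j=1}^t\cA g(y_j)\Big|=\Big(\sum_{i,j=1}^tk_P(y_i,y_j)\Big)^{1/2},
\end{equation}
and the KSD of their empirical distribution is \eqref{eq:ksd} divided by $t$.

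We write $\KSD$ for the KSD of the inverse multi-quadric kernel
\[
k_{\mathrm{IMQ}}(x,y):=\big(1+|\Gamma^{-1/2}(x-y)|^2\big)^{-1/2},
\]
where $\Gamma$ is any fixed positive definite matrix. This is the KSD by which \citet{Riabiz} measure performance.

\subsection{Greedy Minimisation of KSD}

Given states $(x_i)_{i=1}^n$, \ST{} selects $y_t:=x_{\pi(t)}$ for $t=1,2,\dots$ by the rule
\begin{equation}\label{eq:alg}
\pi(t)\in\argmin_{i=1,\dots,n}\ \frac{k_P(x_i,x_i)}2+h_{t-1}(x_i),\qquad h_t:=\sum_{j=1}^tk_P(y_j,\cdot).
\end{equation}
Ties are broken arbitrarily and states may be repeated. We call $h_t$ the \emph{witness}, and write $P_t$ for the empirical distribution of $y_1,\dots,y_t$. If the values $h_t(x_i)$ are stored, $m$ steps cost $O(nm)$ kernel evaluations.

\subsection{Choice of Kernel}

From now on, $k_P$ in \eqref{eq:alg} is induced by the Gaussian kernel
\[
k(x,y):=\varphi_{\ell^2}(x-y).
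\]
The length-scale $\ell$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item \textbf{Analytic score:} $s$ extends holomorphically to some strip, with bounded Jacobian there, and $m^{-1}\le\ell\le(\log m)^{-a_0}$. The constant $a_0$ depends only on $d$ and is supplied by Theorem~\ref{thm:fixed}.
\item \textbf{Smooth score:} $s$ has bounded derivatives of every positive order, and $m^{-1}\le\ell\le m^{-\epsilon}$ for a fixed $\epsilon\in(0,1)$.
\end{itemize}
The first case includes finite Gaussian mixtures with a common covariance, and logistic regression with a Gaussian prior. The choice $\ell\propto(\log m)^{-a}$ has the form of the scaled median heuristic \citep{LW,Riabiz}, which takes $a=1/2$. Our proof needs a larger exponent.

\section{Theoretical Assessment}\label{sec:theory}

Our main result is deterministic. It asks that the states are not too remote and that they cover the bulk of $P$. Their frequencies play no role.

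\begin{theorem}\label{thm:fixed}
There are constants $a_0$ and $A$, depending only on $d$, and $b\ge1$, depending only on $P$, with the following property. Let $q\ge0$, let $m$ exceed a threshold depending only on $(P,\Gamma,q,\epsilon)$, and let $\ell$ be admissible. Suppose that
\begin{equation}\label{eq:cover}
\max_i|x_i|\le(\log m)^2,\qquad \min_i|x-x_i|\le\ell^2\quad\text{whenever}\quad p(x)\ge\frac{\ell^b}{m}.
\end{equation}
Then, for every $t=1,\dots,m$ and every $f$ holomorphic on $S(\sqrt\ell)$, the output of \eqref{eq:alg} satisfies
\begin{align}
\int_{\R^d}\big|\varphi_{\ell^2}*(P_t-P)\big|&\le\frac{\ell^{-A}}t,\label{eq:main1}\\
\Big|\int f\dd P_t-\int f\dd P\Big|&\le\frac{\ell^{-A}(\log m)^{2q}}t\,\|f\|_{\sqrt\ell,q},\label{eq:main2}\\
\KSD(P_t)&\le\frac{\ell^{-A}}t.\label{eq:main3}
\end{align}
\end{theorem}

\noindent The proof is in Appendix~\ref{sec:pf1}. For an analytic score and $\ell=(\log m)^{-a}$ with $a\ge a_0$, the theorem gives
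\[
\KSD(P_m)\le\frac{(\log m)^{aA}}m,
\]
and each posterior moment is estimated with error $\tilde O(1/m)$. For a smooth score and $\ell=m^{-\epsilon}$, the bound is $m^{-1+A\epsilon}$.

\begin{remark}[Role of the tails]
A last-iterate argument bounds the witness from below. Since $\int h_t\dd P=0$, this also bounds $\int|h_t|\dd P$. That alone is not enough on $\R^d$. Using it on $\{p\ge\delta\}$ loses a factor $1/\delta$, and discarding the complement costs about $\delta$, so the best trade-off is again $m^{-1/2}$. We remove this loss by bounding the witness pointwise, at densities as low as $\ell^b/m$ up to a constant.
\end{remark}

\begin{remark}[Finite smoothness]
Let $f$ have bounded derivatives of orders $0$ to $j$. The mollifier of Appendix~\ref{sec:conv} gives $\tilde f$ with $|f-\tilde f|\le C\ell^{j/2}$ and $\|\tilde f\|_{\sqrt\ell,0}\le C$. With $\ell=m^{-\epsilon}$, the error for $f$ is therefore $O(m^{-1+A\epsilon})$ whenever $j\ge2/\epsilon$.
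\end{remark}

\begin{remark}[Other greedy methods]
The proof uses \eqref{eq:alg} only through the inequality \eqref{eq:greedy} below, and it allows any compact set of candidates satisfying \eqref{eq:cover}. It therefore also covers the greedy and herding forms of Stein Points \citep{Chen18}, with exact optimisation over $B(0,(\log m)^2)$.
\end{remark}

Next we turn to MCMC output. A $Q$-invariant chain with $i$-step kernel $\mathrm Q^i$ is \emph{$V$-uniformly ergodic}, for $V\ge1$, if there are $R<\infty$ and $\varrho<1$ such that
\[
\Big|\int f\dd\mathrm Q^i(x,\cdot)-\int f\dd Q\Big|\le RV(x)\varrho^i
\]
for all $x$, all $i$ and all $|f|\le V$. We do not require $Q=P$.

\begin{theorem}\label{thm:mcmc}
Let $(X_i)_{i\ge1}$ be a time-homogeneous, $Q$-invariant, $V$-uniformly ergodic Markov chain. Suppose that, for some $c,\beta,\zeta>0$,
\[
Q(\mathrm dx)\ge c\,p(x)^\beta\dd x,\qquad \sup_i\mathbb E\big[V(X_i)+e^{\zeta|X_i|}\big]<\infty .
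\]
Let $\ell_m$ be a deterministic admissible sequence, and let $n=n(m)$ satisfy
\[
m^\beta\,\ell_m^{-(b\beta+2d+1)}\le n\le\exp\big((\log m)^{3/2}\big).
\]
Then almost surely, for all large $m$, \ST{} applied to $(X_i)_{i=1}^n$ satisfies \eqref{eq:main1}--\eqref{eq:main3}, simultaneously for all admissible $\ell\ge\ell_m$.
\end{theorem}

\noindent The proof is in Appendix~\ref{sec:pf2}. If $\mathrm dP/\mathrm dQ$ is bounded, as it is for an exact chain or for $Q\propto p^{\beta'}$ with $0<\beta'<1$, we may take $\beta=1$. For an analytic score, $n=m(\log m)^{O(1)}$ then gives
\[
\KSD(P_m)\le\frac{(\log n)^{O(1)}}n .
\]
Uniformity in $\ell$ permits a data-driven choice, such as a median distance between initial states divided by $(\log m)^a$ with $a>a_0$.

Our final result shows that the exponent cannot be improved, even by points that are not taken from the chain.

\begin{theorem}\label{thm:lower}
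There is a constant $C$, depending only on $P$ and $\Gamma$, such that for all large $m$ and all $y_1,\dots,y_m\in\R^d$,
\[
\KSD\Big(\frac1m\sum_{j=1}^m\delta(y_j)\Big)\ge\frac{\exp(-C\sqrt{\log m})}m .
\]
\end{theorem}

\noindent The proof is in Appendix~\ref{sec:pf3}. For an analytic score and $\ell=(\log m)^{-a}$, greedy selection is thus within a factor $m^{o(1)}$ of the best equally weighted set of $m$ points.

\section{Conclusion}\label{sec:conc}

With a slowly shrinking Gaussian kernel, \ST{} attains the optimal exponent for equally weighted approximation, from a chain of nearly linear length. Neither randomisation nor a second compression stage is needed.

The results are asymptotic for a fixed target. The exponents $a_0$ and $A$ grow with $d$ and have not been optimised, and the threshold on $m$ depends on a spectral gap that is small when modes are well separated. They should not be read as tuning advice. Our analysis also uses different kernels for selection and for assessment. We do not improve the rate for the narrow Gaussian KSD itself, and selection with a fixed length-scale, or with the inverse multi-quadric kernel, remains open.

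\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

\section{Proofs}\label{sec:proofs}

\subsection{Conventions}\label{sec:conv}

Throughout, $m$ is large and
\[
L:=\log m,\qquad N:=\lceil L^2\rceil,\qquad r:=L^5,\qquad \delta:=\ell^b/m,\qquad G:=\varphi_1 .
\]
Constants $c,C>0$ may depend on $(P,\Gamma,q,\epsilon)$, but not on $m$, $\ell$, $t$ or the states. A quantity is \emph{moderate} if it is $O(m^C)$. It is \emph{negligible}, written $\ngl$, if it is $O(m^{-j})$ for every $j$. Both are meant uniformly in all other variables. Thus $e^{-cL^2}$ is negligible, $1/\ell$ is moderate, and a moderate multiple of a negligible quantity is negligible.

Apart from the factor $L^{2q}$ in \eqref{eq:main2}, the proof involves finitely many powers of $L$, with exponents that depend only on $d$ and not on $a_0$. We fix $a_0$ so large that each of these powers is $o(\ell^{-1/4})$.

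Let $\square(x):=x+[-1,1]^d$, and let $\mathbb D(x,R)$ be the complex polydisc of radius $R$ about $x$. For complex vectors, $z\cdot z'$ is the bilinear product.

\vspace{5pt}\noindent
\textbf{The Target:}
The Lipschitz property and \eqref{eq:diss} give $ce^{-C|x|^2}\le p(x)\le Ce^{-c|x|^2}$, and $|s(x)|\to\infty$ as $|x|\to\infty$. In particular $\{p\ge\delta\}\subset B(0,L)$. Since $|s(x)|\le C(1+|x|)$,
\begin{equation}\label{eq:slowp}
\tfrac12\le p(x')/p(x)\le2\qquad\text{if }|x|\le3L^2\text{ and }|x-x'|\le\sqrt\ell .
\end{equation}

There is a function $\tilde s$, real on $\R^d$ and holomorphic on $S(\sqrt\ell)$ with Jacobian bounded by $C$, such that $\sup_{\R^d}|s-\tilde s|=\ngl$. In the analytic case take $\tilde s=s$. In the smooth case, take a function whose Fourier transform is smooth, real, even, compactly supported and equal to one near the origin, and mollify $s$ with it at scale $\sqrt\ell$. Its moments of positive order vanish, so Taylor's theorem gives $|s-\tilde s|\le C_j\ell^{j/2}$ for every $j$. The mollifier is entire and its translates by $iy$, $|y|_\infty\le1$, are bounded in $L^1$, which gives the bound on the Jacobian.

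\vspace{5pt}\noindent
\textbf{Rescaling:}
Put $s_\ell(y):=\ell\tilde s(\ell y)$, $\xi_j:=y_j/\ell$, and
\begin{align*}
\psi_x(y)&:=d-(y-x)\cdot(y-x)+(s_\ell(x)-s_\ell(y))\cdot(x-y)+s_\ell(x)\cdot s_\ell(y),\\
K(x,y)&:=\psi_x(y)G(y-x),\qquad u_t:=\sum_{j=1}^tK(\xi_j,\cdot).
\end{align*}
Direct differentiation of $k$ shows that
\begin{equation}\label{eq:uh}
u_t(y)=\ell^{d+2}h_t(\ell y)+\ngl\qquad(y\in\R^d).
\end{equation}
For real $|x|\le L^2/\ell$ and $y\in S(\ell^{-1/2})$ we have $|s_\ell(x)|\le C\ell L^2$ and $|s_\ell(x)-s_\ell(y)|\le C\ell^2|x-y|$. Hence
\begin{equation}\label{eq:pert}
\big|\psi_x(y)-d+(y-x)\cdot(y-x)\big|\le\ell\,(1+|x-y|^2).
\end{equation}
As $(d-z\cdot z)G(z)=-\Delta G(z)$, the kernel $K$ is a small perturbation of $-\Delta G$. Also $|u_t|\le Cm$ on $S(4)$ for $t\le m$.

\vspace{5pt}\noindent
\textbf{The Inverse Multi-Quadric Kernel:}
The spectral measure of $k_{\mathrm{IMQ}}$ is the mixture of $\mathcal N(0,2\tau\Gamma^{-1})$ over $\tau\sim\mathrm{Gamma}(1/2,1)$. It has an exponential moment. By Cauchy--Schwarz, functions in the unit ball of $\cH(k_{\mathrm{IMQ}})$ and their first derivatives are therefore holomorphic and uniformly bounded on a fixed strip. Restricting the mixture to $\tau\in[1+|\omega|,2+|\omega|]$ shows that the spectral density at $\omega$ is at least $ce^{-C|\omega|}$, so
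\begin{equation}\label{eq:imq}
\|g\|^2_{\cH(k_{\mathrm{IMQ}})}\le C\int|\hat g(\omega)|^2e^{C|\omega|}\dd\omega .
\end{equation}

\subsection{Proof of Theorem \ref{thm:fixed}}\label{sec:pf1}

Lemmas~\ref{lem:last}--\ref{lem:cand} bound the witness from below. Lemmas~\ref{lem:local} and~\ref{lem:sup} turn this into a two-sided bound wherever the states are dense. Lemma~\ref{lem:elliptic} inverts the Stein operator, and Lemma~\ref{lem:tail} handles the remaining tail.

The first lemma specialises the argument of \citet{ZG}. We include its short proof because Lemma~\ref{lem:local} is modelled on it.

\begin{lemma}\label{lem:last}
Let $\kappa:=\max_ik_P(x_i,x_i)$. Then $\min_ih_t(x_i)\ge-\kappa(2+\log t)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\mu_j:=\min_ih_j(x_i)$, so that $\mu_0=0$. The rule \eqref{eq:alg} implies
\begin{equation}\label{eq:greedy}
h_{j-1}(y_j)\le\mu_{j-1}+\kappa/2 .
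\end{equation}
Run the algorithm for $t+1$ steps. Define $c_{t+1}:=1$ and $c_j:=1/S_{j+1}$ for $j\le t$, where $S_j:=c_j+\dots+c_{t+1}$ and $S_{t+2}:=0$. The $c_j$ are non-decreasing. Since $S_j^2\ge S_{j+1}^2+2$ for $j\le t$, we have $\sum_jc_j^2\le2+\log t$. Summation by parts gives
\[
\sum_{i<j}c_ik_P(y_i,\cdot)=c_jh_{j-1}-\sum_{i<j}(c_{i+1}-c_i)h_i .
\]
Evaluate this at $y_j$, and use \eqref{eq:greedy} and $h_i(y_j)\ge\mu_i$, to obtain
\[
0\le\sum_{i,j=1}^{t+1}c_ic_jk_P(y_i,y_j)\le2\kappa\sum_jc_j^2+2\sum_{i=1}^t\big[c_{i+1}^2-(c_{i+1}-c_i)S_{i+1}\big]\mu_i .
\]
The bracket equals $c_iS_{i+1}-c_{i+1}S_{i+2}$, which is $0$ for $i<t$ and $1$ for $i=t$.
\end{proof}

The second lemma lets us treat holomorphic functions as polynomials of degree $N$. We write $[\psi]$ for the Taylor polynomial of $\psi$ at $0$ of total degree $N$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(a)] If $x\in\R^d$ and $U$ is holomorphic and moderate on $\mathbb D(x,4)$, then
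\[
|\partial^\alpha U(x)|\le r^{|\alpha|+d}\Big(\int_{\square(x)}|U|+\ngl\Big)\qquad(|\alpha|\le N).
\]
\item[(b)] Let $\psi$ be holomorphic with $|\psi|\le1$ on $\mathbb D(0,4r)$. Then $\psi-[\psi]=\ngl$ on $\mathbb D(0,r)$, and $|[\psi](z)G(z)|\le Ce^{-|\mathrm{Re}\,z|^2/4}$ on $S(4)$. Moreover
\[
[\psi]\,G=\sum_{|\alpha|\le N}c_\alpha\partial^\alpha G\qquad\text{with}\qquad\sum_\alpha|c_\alpha|r^{|\alpha|}\le2^d .
\]
\item[(c)] Let $\mu$ be a signed measure of moderate total variation, and $y\in\R^d$. Let $f$ be holomorphic with $|f|\le1$ on $\mathbb D(y,4r\ell)$, and let $|f(x)|\le(1+|x-y|/\ell)^{C}$ on $\R^d$. Then
\[
\Big|\int f(x)\varphi_{\ell^2}(x-y)\,\mu(\mathrm dx)\Big|\le\Big(\frac{2r}\ell\Big)^d\int_{y+[-\ell,\ell]^d}|\varphi_{\ell^2}*\mu|+\ngl .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Cauchy's estimates, the Taylor polynomial $W$ of $U$ at $x$ of degree $N$ differs from $U$ on $\square(x)$ by at most $2^{d-N}\sup|U|=\ngl$. Expansion in Legendre polynomials gives $\sup_{\square(x)}|W|\le(N+1)^{2d}\int_{\square(x)}|W|$. By Markov's polynomial inequality, each differentiation increases the supremum by a factor of at most $N^2$. It remains to note that $(N+1)^2\le r$.

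(b) The coefficient of $z^\alpha$ in $\psi$ has modulus at most $(4r)^{-|\alpha|}$. This gives $|\psi-[\psi]|\le2^{d-N}$ on $\mathbb D(0,r)$. It also gives
\[
|[\psi](z)|\le2^d\max(1,|z|_\infty/2r)^N\le2^de^{|z|_\infty}
\]
for all $z$, which proves the second claim. For $Y\sim\mathcal N(0,I)$, the Hermite expansion of a monomial reads
\[
z^\alpha G(z)=\sum_{\alpha'\le\alpha}\binom{\alpha}{\alpha'}\mathbb E[Y^{\alpha-\alpha'}]\,(-\partial)^{\alpha'}G(z).
\]
For $|\alpha|\le N$ we have $0\le\mathbb E[Y^{\alpha-\alpha'}]\le N^{|\alpha-\alpha'|/2}$. The coefficients, weighted by $r^{|\alpha'|}$, thus sum to at most $(r+\sqrt N)^{|\alpha|}\le(2r)^{|\alpha|}$. Finally, $\sum_\alpha2^{-|\alpha|}=2^d$.

(c) Rescale by $\ell$ about $y$, and let $\mu'$ and $\psi$ be the rescaled $\mu$ and $f$. By (b), $\psi G-[\psi]G$ is negligible on $\R^d$. Up to $\ngl$, the integral therefore equals $\ell^{-d}\sum_\alpha(-1)^{|\alpha|}c_\alpha\partial^\alpha(G*\mu')(0)$. Apply (a) to $G*\mu'$.
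\end{proof}

Part (a), applied to the gradient of $u_t-\theta$ with $\theta\in\{0,1\}$, gives
\begin{equation}\label{eq:osc}
|u_t(y)-u_t(y')|\le\sqrt\ell\int_{y+[-2,2]^d}|u_t-\theta|+\ngl\qquad\text{if }|y-y'|\le\ell .
\end{equation}
By \eqref{eq:cover}, every $y$ with $p(\ell y)\ge\delta$ is within distance $\ell$ of a rescaled state $x_i/\ell$.

\begin{lemma}\label{lem:cand}
For $1\le t\le m$ we have $\min_iu_t(x_i/\ell)\ge-CL$ and $u_t(\xi_t)\le C$.
\end{lemma}

\begin{proof}
Since $\ell^{d+2}\kappa\le C$, the first claim follows from Lemma~\ref{lem:last} and \eqref{eq:uh}. For the second, by \eqref{eq:greedy} it is enough to show that $\min_iu_t(x_i/\ell)<1$ for all $t\le m$.

Suppose not. Then $v:=u_t-1$ is non-negative at every rescaled state. Let $P'$ be the rescaled target and $v_-$ the negative part of $v$. Since $\int h_t\dd P=0$, we have $\int v\dd P'=-1+\ngl$. Consequently
\[
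\int v_-\dd P'\ge\tfrac12,\qquad\int|v|\dd P'\le2\int v_-\dd P' .
\]
Where $p(\ell y)\ge\delta$, the right side of \eqref{eq:osc} with $\theta=1$ bounds $v_-(y)$. By \eqref{eq:slowp}, this region contributes at most $C\sqrt\ell\int|v|\dd P'+\ngl$ to $\int v_-\dd P'$. Its complement contributes at most $Cm\,P(p<\delta)\le Cm\delta L^d+\ngl=o(1)$. Hence $\int v_-\dd P'=o(1)$, a contradiction.
\end{proof}

The next lemma is the heart of the proof. It improves a local upper bound $F$ on the witness to roughly $\sqrt F$, however small the density is.

\begin{lemma}\label{lem:local}
There is a constant $A_1\ge1$, depending only on $d$, with the following property. Let $z_0\in\R^d$ and $1\le M\le F\le m^2$. Suppose that, for all $1\le t\le m$,
\[
-M\le u_t\le F\ \text{ on }B(z_0,L^{A_1}),\qquad u_t(\xi_t)\le M .
\]
Then $|u_T(z_0)|\le L^{A_1}\sqrt{FM}$ for all $1\le T\le m$.
\end{lemma}

\begin{proof}
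We use only \eqref{eq:pert} and the holomorphy of $\psi_x$, so we may translate $z_0$ to the origin. Fix $T$ and set
\[
\sigma:=L^6,\qquad\eta:=L^{-11d-32},\qquad D:=L^2/\eta,\qquad N_0:=F/\eta^2,\qquad\gamma:=\frac12-\frac2L .
\]
Take $A_1$ with $L^{A_1}\ge3D$. The functions $U_t:=u_t+M$ are non-negative on $B:=B(0,2D)$. For $1\le t\le T+1$ define
\[
R_t:=N_0+\sum_{j=t}^TG(\cdot-\xi_j),\qquad\rho_t:=\varphi_{\sigma^2-1}*R_t=N_0+\sum_{j=t}^T\lambda_j,
\]
where $\lambda_j:=\varphi_{\sigma^2}(\cdot-\xi_j)$. Thus $\rho_t(y)-N_0$ is a smoothed count of the points still to be selected near $y$. Our weights are
\[
\chi_t:=\chi\,\rho_t^{-\gamma},\qquad\chi(y):=\prod_{i=1}^d\sech(\eta y^{(i)}),
\]
where $y^{(i)}$ are the coordinates of $y$. On $\R^d$ they increase with $t$ and satisfy $0<\chi_t\le\chi\le1$.

\vspace{5pt}\noindent
\textbf{The Weights Vary Slowly:}
By \eqref{eq:pert}, treating points at distance more than $L$ as negligible,
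\[
|\Delta R_t|\le|u_T-u_{t-1}|+2\ell L^2R_t+\ngl\le5\eta^2R_t\qquad\text{on }B(0,3D).
\]
A positive function $R$ on the unit ball with $|\Delta R|\le5R$ satisfies $|\nabla R(0)|\le CR(0)$. This follows from Harnack's inequality and the interior gradient estimate \citep[Theorems 8.20 and 3.9]{GT}. After scaling by $\eta$, we obtain $|\nabla\log R_t|\le C\eta$ on $B$.

Let $x$ be real with $|x|\le D$. Let $y\in\mathbb C^d$ satisfy $|\mathrm{Re}\,y-x|\le\sigma L$ and $|\mathrm{Im}\,y|_\infty\le\sigma$. Then
\[
\rho_t(y)-R_t(x)=\int\varphi_{\sigma^2-1}(y-y')\big(R_t(y')-R_t(x)\big)\dd y',
\]
and $|\varphi_{\sigma^2-1}(y-y')|\le C\varphi_{\sigma^2-1}(\mathrm{Re}\,y-y')$. The region $|y'-x|>2\sigma L$ contributes a negligible amount. Elsewhere $|R_t(y')-R_t(x)|\le C\eta\sigma LR_t(x)$. So $\rho_t(y)=(1+O(\eta\sigma L))R_t(x)$, and $\chi_t$ is holomorphic on this set of $y$. Since $|\nabla\log\chi|\le C\eta$ there,
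\begin{equation}\label{eq:slowchi}
\chi_t(y)=\big(1+O(\eta\sigma L)\big)\chi_t(x).
\end{equation}

\vspace{5pt}\noindent
\textbf{A Weighted Witness:}
If $|\xi_t|\le D$, then \eqref{eq:pert} and \eqref{eq:slowchi} show that, on $\mathbb D(0,4r)$,
\[
\chi_t(\xi_t+z)\psi_{\xi_t}(\xi_t+z)=\chi_t(\xi_t)\big(d-z\cdot z+e_t(z)\big),\qquad|e_t|\le Cr^2\eta\sigma L,
\]
with $e_t$ holomorphic. In this case put
\[
v_t:=\chi_t(\xi_t)\big(-\Delta G+[e_t]G\big)(\cdot-\xi_t).
\]
If $|\xi_t|>D$, put $v_t:=0$. In both cases $v_t=\chi_tK(\xi_t,\cdot)+\ngl$ on $\R^d$. In the first case this is Lemma~\ref{lem:poly}(b). In the second, $\chi$ is negligible outside $B(0,D/2)$ and $K(\xi_t,\cdot)$ is negligible inside it.

Let $V_t:=v_1+\dots+v_t$. This function is a finite combination of derivatives of translates of $G$, so it lies in $\cH(G)$. By Lemma~\ref{lem:poly}(b) it is moderate on $S(4)$. Since $K(\xi_j,\cdot)=U_j-U_{j-1}$, summation by parts gives
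\begin{equation}\label{eq:VH}
V_t=\chi_tU_t-H_t+\ngl,\qquad H_t:=M\chi_1+\sum_{j<t}(\chi_{j+1}-\chi_j)U_j .
\end{equation}
Note that $H_t\ge0$ on $B$.

\vspace{5pt}\noindent
\textbf{A Local Energy:}
Let $\Psi:=\frac12\int_0^{\sigma^2}\varphi_\tau\dd\tau$, so that $-\Delta(\Psi*V)=V-\varphi_{\sigma^2}*V$. Its Fourier transform $(1-e^{-\sigma^2|\omega|^2/2})/|\omega|^2$ is bounded, and is at least $c/(1+|\omega|^2)$. Therefore
\[
\langle V,V'\rangle_*:=\langle\Psi*V,V'\rangle_{\cH(G)}
\]
is an inner product on $\cH(G)$, and Cauchy--Schwarz in the Fourier domain gives
\begin{equation}\label{eq:supV}
\sup_{\R^d}|V|\le C\|V\|_* .
\end{equation}

We claim that $(\Psi*1_{\square(0)})(y)\le C\sigma^{d+2}\varphi_{\sigma^2}(y)$ for $|y|\le\sigma L$. For $|y|\le2\sigma\sqrt d$ this holds because $\Psi$ has mass $\sigma^2/2$. For larger $|y|$ and $y'\in\square(y)$, the value $\varphi_\tau(y')$ increases in $\tau\le\sigma^2$, and $\varphi_{\sigma^2}(y')\le C\varphi_{\sigma^2}(y)$. This proves the claim. The integral of $\Psi*1_{\square(0)}$ over $|y|>\sigma L$ is negligible.

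Suppose $|\xi_t|\le D$. Expand $[e_t]G$ as in Lemma~\ref{lem:poly}(b), use the reproducing property, and apply Lemma~\ref{lem:poly}(a) to $\Psi*V_t$. Together with the claim, this gives
\[
\big|\langle V_t,([e_t]G)(\cdot-\xi_t)\rangle_*\big|\le Cr^{d+2}\eta\sigma L\int_{\square(\xi_t)}|\Psi*V_t|+\ngl\le L^{-2}\int\lambda_t|V_t|+\ngl ,
\]
because $r^{d+2}\sigma^{d+3}L\eta=L^{-3}$. Hence
\[
\langle V_t,v_t\rangle_*\le\chi_t(\xi_t)\Big(V_t(\xi_t)-\int\lambda_tV_t+L^{-2}\int\lambda_t|V_t|\Big)+\ngl .
\]
By \eqref{eq:VH}, $V_t(\xi_t)\le2M\chi_t(\xi_t)+\ngl$, and $|V_t|\le\chi_tU_t+H_t+\ngl$ on $B$. The mass of $\lambda_t$ outside $B(\xi_t,\sigma L)\subset B$ is negligible. On that ball, \eqref{eq:slowchi} lets us replace $\chi_t(\xi_t)$ by $\chi_t(y)$ with relative error at most $L^{-2}$. Writing $a_t:=\lambda_t\chi_t^2$, we arrive at
\begin{equation}\label{eq:step}
\langle V_t,v_t\rangle_*\le\int_B\Big(CMa_t-\big(1-\tfrac1L\big)a_tU_t+\big(1+\tfrac1L\big)\lambda_t\chi_tH_t\Big)+\ngl .
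\end{equation}
This also holds when $|\xi_t|>D$, since then $v_t=0$ and $\lambda_t\chi$ is negligible.

\vspace{5pt}\noindent
\textbf{Summing over Time:}
The following estimates hold at each point of $B$. Since $\lambda_t=\rho_t-\rho_{t+1}$, comparison with an integral gives
\begin{equation}\label{eq:1d}
\sum_{t=j+1}^T\lambda_t\chi_t\le\frac{\chi\rho_{j+1}^{1-\gamma}}{1-\gamma},\qquad\chi_{j+1}-\chi_j\le\gamma\chi\lambda_j\rho_{j+1}^{-\gamma-1}.
\end{equation}
In the same way, using $\rho_1\le m^3$,
\[
\sum_{t=1}^Ta_t\le\frac{\chi^2\rho_1^{1-2\gamma}}{1-2\gamma}\le CL\chi^2 .
\]
Multiply the two bounds in \eqref{eq:1d}, and use $\rho_j/\rho_{j+1}\le1+1/N_0\le1+1/L$ and $\chi_1\le\chi_t$. This yields
\[
\sum_{t=1}^T\lambda_t\chi_tH_t\le M\sum_{t=1}^Ta_t+\frac\gamma{1-\gamma}\big(1+\tfrac1L\big)\sum_{j=1}^Ta_jU_j .
\]
Our choice of $\gamma$ ensures that
\[
\big(1-\tfrac1L\big)-\big(1+\tfrac1L\big)^2\frac\gamma{1-\gamma}=\frac5L+O(L^{-2})\ge\frac1L .
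\]
Now sum \eqref{eq:step} over $t$. Since $\|V_T\|_*^2=\sum_t(2\langle V_t,v_t\rangle_*-\|v_t\|_*^2)$ and $\int\chi^2\le C\eta^{-d}$, we obtain
\begin{equation}\label{eq:energy}
\frac12\|V_T\|_*^2+\frac1L\int_B\sum_{t=1}^Ta_tU_t\le CML\eta^{-d}.
\end{equation}

\vspace{5pt}\noindent
\textbf{Overall Bound:}
On $\square(0)$ we have $\chi_T\ge cN_0^{-\gamma}$ and, by \eqref{eq:1d}, $\chi_{j+1}-\chi_j\le CN_0^{\gamma-1}a_j$. Dividing \eqref{eq:VH} by $\chi_T$ and using $\gamma\le1/2$ gives
\[
0\le U_T\le C\Big(M+\sqrt{N_0}\,|V_T|+\sum_{j=1}^Ta_jU_j\Big)\qquad\text{on }\square(0).
\]
By \eqref{eq:supV} and \eqref{eq:energy}, it follows that $\int_{\square(0)}|u_T|\le CL^2\eta^{-d-1}\sqrt{FM}$. Lemma~\ref{lem:poly}(a) with $\alpha=0$ completes the proof, after $A_1$ is increased.
\end{proof}

\begin{lemma}\label{lem:sup}
If $p(\ell z)\ge2\delta$, then $|u_t(z)|\le L^{2A_1+3}$ for all $t\le m$.
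\end{lemma}

\begin{proof}
For $0\le j\le N$ let
\[
F_j:=L^2+\sup\big\{|u_t(y)|:t\le m,\ |y-z|\le2jL^{A_1}\big\}\le Cm .
\]
By \eqref{eq:slowp}, $p(\ell y)\ge\delta$ on all of these balls. Fix $j<N$. Lemma~\ref{lem:cand} and \eqref{eq:osc} show that $u_t\ge-M$ on $B(z,(2j+1)L^{A_1})$, where
\[
M:=CL+C\sqrt\ell\,F_{j+1}\le F_{j+1}.
\]
Also $u_t(\xi_t)\le M$. We may thus apply Lemma~\ref{lem:local} at each point of $B(z,2jL^{A_1})$, which gives
\[
F_j\le L^2+L^{A_1}\sqrt{F_{j+1}M}\le\tfrac12F_{j+1}+L^{2A_1+2}.
\]
Iterating, $F_0\le2^{-N}Cm+2L^{2A_1+2}$.
\end{proof}

We now return to the original coordinates. Let $\nu_t:=tP_t$, and let $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ refer to Lebesgue measure. The next lemma recovers the smoothed error from the witness.

\begin{lemma}\label{lem:elliptic}
There is $\vartheta\in(0,1)$, depending only on $P$, with the following property. Let $w\equiv1$ or $w=\min(1,(mp)^\vartheta)$, and let $t\le m$. Then there is $t'\in[0,Cm]$ such that $Z:=\varphi_{\ell^2}*(\nu_t-t'P)$ satisfies
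\[
\|wZ\|_2\le C\|wh_t\|_2+1 .
\]
\end{lemma}

\begin{proof}
Let $\cA^*v:=sv-\nabla v$ be the adjoint of $\cA$. For $v\in H^1(\R^d)$ with $|s|v$ square integrable,
\[
\|\cA^*v\|_2^2=\|\nabla v\|_2^2+\int(|s|^2+\nabla\cdot s)v^2,
\]
and $\nabla\cdot s$ is bounded. We claim that, for some $C_1\ge1$,
\begin{equation}\label{eq:gap}
\|(1+|s|)v\|_2\le C_1\|\cA^*v\|_2\qquad\text{whenever }\langle v,p\rangle_2=0 .
\end{equation}
By the identity, it is enough to bound $\|v\|_2$. If this failed, there would be unit vectors $v_j\perp p$ with $\cA^*v_j\to0$. Since $|s|\to\infty$, the identity and Rellich's theorem give a subsequence converging in $\|\cdot\|_2$. Its limit is a unit vector orthogonal to $p$ with $\nabla(v/p)=0$, which is impossible. This proves \eqref{eq:gap}. Set $\vartheta:=1/(2C_1)$.

Choose
\[
t':=\frac{\langle wp,\varphi_{\ell^2}*\nu_t\rangle_2}{\langle wp,\varphi_{\ell^2}*p\rangle_2}.
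\]
The numerator is at most $m\sup p$ and the denominator is at least $c$, so $t'\in[0,Cm]$. The function $v:=wZ$ is orthogonal to $p$.

Let $\mu:=\nu_t-t'P$. We have $h_t=\cA g$ for $g(y):=\int(\nabla_x+s(x))k(x,y)\,\nu_t(\mathrm dx)$. The integrand has mean zero under $P$, so $\nu_t$ may be replaced by $\mu$. Thus
\[
g=\cA^*Z+E,\qquad E(y):=\int(s(x)-s(y))\varphi_{\ell^2}(x-y)\,\mu(\mathrm dx).
\]
All of these functions have Gaussian decay, and integration by parts gives
\[
\langle wh_t,v\rangle_2=\langle\cA^*Z+E,\cA^*(wv)\rangle_2=\|\cA^*v\|_2^2-\|v\nabla\log w\|_2^2+\langle wE,\cA^*v-v\nabla\log w\rangle_2 .
\]
Since $|\nabla\log w|\le\vartheta|s|$, we have $\|v\nabla\log w\|_2\le\frac12\|\cA^*v\|_2$ by \eqref{eq:gap}. Using \eqref{eq:gap} again,
\begin{equation}\label{eq:vE}
\|v\|_2\le C\big(\|wh_t\|_2+\|wE\|_2\big).
\end{equation}

It remains to bound $E$. Its norm outside $B(0,2L^2)$ is negligible. For $|y|\le2L^2$, replace $s$ by $\tilde s$ at negligible cost. The function $\tilde s-\tilde s(y)$ is at most $Cr\ell$ on $\mathbb D(y,4r\ell)$, so Lemma~\ref{lem:poly}(c) gives
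\[
|E(y)|\le C\ell r^{d+1}\,\ell^{-d}\int_{y+[-\ell,\ell]^d}|Z|+\ngl .
\]
By \eqref{eq:slowp} and Young's inequality, $\|wE\|_2\le C\ell r^{d+1}\|v\|_2+\ngl$. This is absorbed into the left side of \eqref{eq:vE}.
\end{proof}

From here on, $X\lesssim Y$ means $X\le\ell^{-A'}Y$ for an exponent $A'$ that depends only on $d$. In particular, $A'$ does not depend on $b$. Let
\[
J:=\{j\le m:p(y_j)<1/m\}
\]
index the points selected in the tail.

\begin{lemma}\label{lem:tail}
If $b$ is large enough, depending only on $P$, then $|J|\lesssim1$ and $\|h_t\|_2\lesssim1$ for all $t\le m$.
\end{lemma}

\begin{proof}
Let $w=\min(1,(mp)^\vartheta)$. On $\{p\ge2\delta\}$, Lemma~\ref{lem:sup} and \eqref{eq:uh} give $|h_t|\lesssim1$. If $p(x)<2\delta$ and $|x|\le2L^2$, then by \eqref{eq:slowp} every selected point within $\sqrt\ell$ of $x$ has its index in $J$. More distant points contribute negligibly, so $|h_t(x)|\lesssim1+|J|$. At such $x$ we also have $w(x)\le2\ell^{b\vartheta}$. The norm of $h_t$ outside $B(0,2L^2)$ is negligible. Hence
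\begin{equation}\label{eq:hJ}
\|h_t\|_2\lesssim1+|J|,\qquad\|wh_t\|_2\lesssim\Xi:=1+\ell^{b\vartheta}|J| .
\end{equation}
Let $Z$ and $t'$ be given by Lemma~\ref{lem:elliptic} for this $w$ and $t=m$, so that $\|wZ\|_2\lesssim\Xi$.

Fix $j\in J$, and suppose that $B(y_j,\sqrt\ell)$ contains a selected point $y_i$ with $i\notin J$. By \eqref{eq:slowp}, $c/m\le p\le C/m$ on $B(y_j,3\sqrt\ell)$. Thus $w\ge c$ and $t'\varphi_{\ell^2}*p\le C$ on $B(y_j,2\sqrt\ell)$, and
\[
\nu_m\big(B(y_j,\sqrt\ell)\big)\le2\int_{B(y_j,2\sqrt\ell)}\varphi_{\ell^2}*\nu_m\le C(1+\|wZ\|_2)\lesssim\Xi .
\]
Whether or not there is such a point, it follows that $\sum_{i\le m,\,i\notin J}|k_P(y_i,y_j)|\lesssim\Xi$. Lemma~\ref{lem:cand} gives the upper bound $h_j(y_j)\lesssim1$, and so
\[
\sum_{i,j\in J}k_P(y_i,y_j)\le2\sum_{j\in J}\Big(h_j(y_j)-\sum_{i<j,\ i\notin J}k_P(y_i,y_j)\Big)\lesssim|J|\,\Xi .
\]

Now take $g(x):=-x\exp(-|x|^2/L^4)$. Its Fourier transform shows that $\|g\|_{\cH(k)^d}\le CL^{d+2}$. For $j\in J$ we have $c\sqrt L\le|y_j|\le L^2$, so \eqref{eq:diss} gives
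\[
\cA g(y_j)\ge e^{-1}\big(c_0|y_j|^2-C_0-d\big)\ge1 .
\]
By \eqref{eq:ksd}, applied to the points indexed by $J$, we obtain $|J|^2\lesssim|J|\,\Xi$. That is,
\[
|J|\le\ell^{-A'}\big(1+\ell^{b\vartheta}|J|\big).
\]
Taking $b:=(A'+1)/\vartheta$ gives $|J|\le2\ell^{-A'}$. The bound on $h_t$ follows from \eqref{eq:hJ}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Lemma~\ref{lem:tail} and Lemma~\ref{lem:elliptic} with $w\equiv1$ give $t'$ such that $Z=\varphi_{\ell^2}*(\nu_t-t'P)$ has $\|Z\|_2\lesssim1$. The integral of $|Z|$ outside $B(0,2L^2)$ is negligible, so $\int|Z|\lesssim1$. Since $\int Z=t-t'$, we also have $|t-t'|\lesssim1$. Therefore $\mu:=\nu_t-tP$ satisfies $\int|\varphi_{\ell^2}*\mu|\lesssim1$, which is \eqref{eq:main1}.

For \eqref{eq:main2}, normalise $\|f\|_{\sqrt\ell,q}=1$ and write
\[
\int f\dd\mu=\int\Big(\int f(x)\varphi_{\ell^2}(x-y)\,\mu(\mathrm dx)\Big)\dd y .
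\]
The region $|y|>2L^2$ contributes a negligible amount. For $|y|\le2L^2$, Lemma~\ref{lem:poly}(c) applies to $f/(CL^{2q})$. Integrating over $y$ gives
\[
\Big|\int f\dd\mu\Big|\le CL^{2q}r^d\int|\varphi_{\ell^2}*\mu|+\ngl\lesssim L^{2q}.
\]

For \eqref{eq:main3}, let $g$ lie in the unit ball of $\cH(k_{\mathrm{IMQ}})^d$. By Appendix~\ref{sec:conv}, the function $f:=\nabla\cdot g+\tilde s\cdot g$ has $\|f\|_{\sqrt\ell,1}\le C$, and it differs negligibly from $\cA g$ on $\R^d$. Since $\int\cA g\dd P=0$, the claim follows from \eqref{eq:main2} with $q=1$, after $A$ is increased.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mcmc}}\label{sec:pf2}

\begin{proof}
Here constants may also depend on the chain. Condition \eqref{eq:cover} weakens as $\ell$ increases. By the Borel--Cantelli lemma and Theorem~\ref{thm:fixed}, it is therefore enough to show that \eqref{eq:cover} fails with negligible probability for $\ell=\ell_m$.

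Let $\mathcal E$ be the event that $|X_i|\le L^2$ and $V(X_i)\le\exp(2L^{3/2})$ for all $i\le n$. Since $n\le\exp(L^{3/2})$, Markov's inequality and a union bound show that $\mathcal E$ fails with negligible probability.

Partition $\R^d$ into cubes of diameter $\ell^2$. A moderate number of them meet $\{p\ge\delta\}$. By \eqref{eq:slowp}, each such cube $I$ has $Q(I)\ge\pi_0:=c\,\delta^\beta\ell^{2d}$, and $1/\pi_0$ is moderate. If $V(x)\le\exp(2L^{3/2})$, then
\[
\mathrm Q^N(x,I)\ge\pi_0-R\exp(2L^{3/2})\varrho^N\ge\pi_0/2 .
\]
Apply the Markov property at times $N,2N,\dots$. The probability that $\mathcal E$ holds and the path misses $I$ is at most $(1-\pi_0/2)^{\lfloor n/N\rfloor-1}$. The lower bound on $n$ gives $n\pi_0\ge c/\ell\ge NL^2$, so this probability is negligible. A union bound over the cubes completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pf3}

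\begin{proof}
Let $y_*$ be a point of largest norm among the $y_j$, and write $y_*=Re$ with $|e|=1$. Put $\lambda_0:=c_0/16$. We construct a test function that detects $y_*$. Norms below are those of $\cH(k_{\mathrm{IMQ}})^d$.

\vspace{5pt}\noindent
\textbf{Case $R^2\le8L/\lambda_0$:}
Let $\lambda:=1+\max_{|x|\le R}|s(x)|\le C\sqrt L$ and $g(x):=e\exp(-\lambda|x-y_*-e|^2)$. For $|x|\le R$ we have $\langle e,y_*-x\rangle\ge0$, so
\[
\cA g(x)=\big(2\lambda\langle e,y_*+e-x\rangle+\langle s(x),e\rangle\big)\exp(-\lambda|x-y_*-e|^2)\ge\exp(-\lambda|x-y_*-e|^2).
\]
Hence $\sum_j\cA g(y_j)\ge\exp(-\lambda)$. By \eqref{eq:imq}, $\|g\|\le C\exp(C\lambda)$. The KSD is therefore at least $m^{-1}\exp(-C\sqrt L)$.

\vspace{5pt}\noindent
\textbf{Case $R^2>8L/\lambda_0$:}
Let $g(x):=-x\exp(-\lambda_0|x-y_*|^2)$. By \eqref{eq:imq}, $\|g\|\le CR$. We have
\[
\cA g(x)=\big(-d+2\lambda_0\langle x,x-y_*\rangle-\langle s(x),x\rangle\big)\exp(-\lambda_0|x-y_*|^2).
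\]
For $R/2\le|x|\le R$, condition \eqref{eq:diss} shows that the first factor is at least $c_0R^2/8-C\ge c_0R^2/16$. For $|x|<R/2$, we have $|\cA g(x)|\le CR^2\exp(-\lambda_0R^2/4)\le CR^2/m^2$. Hence
\[
\sum_j\cA g(y_j)\ge\frac{c_0R^2}{16}-\frac{CR^2}m,
\]
and the KSD is at least $cR/m$, which exceeds the stated bound.
\end{proof}

\end{document}
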